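\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}


\newtheorem{dummy}{anything}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[dummy]{Remark}
\newtheorem*{Remark}{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\RP}{\mathbb R\mathbf P}
\newcommand{\bZp}{\bZ_{(p)}}
\newcommand{\wH}{\widehat H}
\newcommand{\cy}[1]{\bZ/{#1}\bZ}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Cyclic Covers and Free Actions]
{Cyclic Covers and Free Actions on Rational Homology 3--Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use covering spaces and Poincar\'e duality to give a short proof of a theorem of Adem and Hambleton: a finite group acting freely and homologically trivially on a rational homology 3--sphere is the quotient of a group of period two or four by a central cyclic subgroup.
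\end{abstract}

\maketitle

\section{Introduction}

A \emph{rational homology $3$--sphere} is a closed, connected, oriented $3$--manifold with finite first homology. By a theorem of Cooper and Long \cite{CL}, admitting a free action on such a manifold places no restriction on a finite group. Adem and Hambleton \cite{AH} found strong restrictions when the action is \emph{homologically trivial}, meaning that each element acts as the identity on integral homology. In this note we give an elementary proof of their main result.

The example to keep in mind is a finite subgroup $G$ of $SO(3)=\RP^3$, acting by translations. Its cohomology need not be periodic. However, its preimage in $\bS^3$ is a central extension of $G$ by $H_1(\RP^3;\bZ)$, and this group has period two or four because it acts freely on $\bS^3$. We will see that the same reasoning works in general, provided that it is carried out one prime at a time.

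For a finite abelian group $A$, write $A_p$ for its $p$--primary part, and for a set $\pi$ of primes put $A_{(\pi)}=\bigoplus_{p\in\pi}A_p$. The result to be proved is the following.

\begin{thma}[Adem--Hambleton \cite{AH}]
Suppose that a finite group $G$ has a free, homologically trivial action on a rational homology $3$--sphere $M$, and let $\pi$ be the set of common prime divisors of $|G|$ and $|H_1(M;\bZ)|$. Then $H_1(M;\bZ)_{(\pi)}$ is cyclic, and there is a central extension
$$1\to H_1(M;\bZ)_{(\pi)}\to Q_\pi\to G\to 1$$
in which the finite group $Q_\pi$ has periodic cohomology of period two or four.
\end{thma}

As in \cite{AH}, we take $Q_\pi$ to be the quotient of $\pi_1(M/G)$ by the kernel of $\pi_1(M)\to H_1(M;\bZ)_{(\pi)}$. This group is defined for any free action. Homological triviality makes the extension central, and by a few lines of Poincar\'e duality it makes the kernel cyclic. The rest of the theorem does not need that hypothesis.

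\begin{thmb}
Suppose that a finite group $G$ acts freely on a rational homology $3$--sphere $M$, and define $\pi$ and $Q_\pi$ as above. If $H_1(M;\bZ)_{(\pi)}$ is cyclic, then $H^4(Q_\pi;\bZ)\cong\cy{|Q_\pi|}$, and $Q_\pi$ has period two or four.
\end{thmb}

\begin{Remark}
The hypothesis in Theorem B is also necessary, since abelian subgroups of periodic groups are cyclic. It allows actions which are not homologically trivial, such as the action of $Q(8)/\langle i\rangle$ on the lens space $\bS^3/\langle i\rangle$, where $Q(8)$ is the quaternion group.
\end{Remark}

The proof in \cite[\S\S2--3]{AH}, which is the only earlier one known to us, starts from an exact sequence in the stable module category. It studies the extension class of $Q_\pi$ by means of Tate duality and exponents, and restricts this class to subgroups of prime order to show that $Q_\pi$ has no subgroup $\cy p\times\cy p$. Periodicity then follows from the Artin--Tate criterion, and the period is found by a separate argument using Swan's theorems on $p$--periods \cite{Swan}. None of these steps is needed here. We let $Q_\pi$ act on the cover of $M$ with group $H_1(M;\bZ)_p$. This cover is a $\bZp$--homology sphere, and its chain complex gives periodicity and the period together.

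The individual ingredients have precedents. Lemma \ref{lem:sphere}, on the homology of the cover, was observed by Reznikov \cite[Introduction and Theorem 12.4]{Rez}, and a case with $p=2$ occurs in the proof of \cite[Proposition 4.7]{AH}, after Theorem A has been established. Lemma \ref{lem:period} is a local form of the classical argument for free actions on spheres \cite[I.6]{Brown}. The conclusion of Proposition \ref{prop:cyclic} is \cite[Lemma 3.2]{AH}, and it also follows from the spectral sequence calculation in \cite[Proposition 2.1]{Rez}. Our proof of it uses instead the duality between transfer and projection, a tool which appears in \cite[\S5]{Rez}. The contribution of this note is to obtain Theorem A from these facts alone, and we prove each of them below.

In \S2 we construct the covers and prove Theorem B; in \S3 we turn to homologically trivial actions and deduce Theorem A.

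\section{Application of covering spaces}

Let the finite group $G$ act freely on a rational homology $3$--sphere $M$. Coefficients are integral unless indicated, and we put $A=H_1(M)$. Each $g\neq 1$ has Lefschetz number $1-\deg g=0$, so the action preserves orientation. Thus $M/G$ is a closed oriented $3$--manifold, and the deck transformations of its covers preserve orientation.

For a set $S$ of primes, the kernel $L_S$ of $\pi_1(M)\to A_{(S)}$ is characteristic in $\pi_1(M)$, and hence normal in $\pi_1(M/G)$. Setting $Q_S=\pi_1(M/G)/L_S$, we obtain an extension
\begin{equation}\label{eq:ext}
1\to A_{(S)}\to Q_S\to G\to 1
\end{equation}
in which the conjugation action of $G$ on $A_{(S)}$ is its action on homology. Let $M_S$ be the connected cover of $M$ corresponding to $L_S$. It is a closed oriented $3$--manifold on which $Q_S$ acts freely, and $M_S/A_{(S)}=M$. When $S=\{p\}$ we write $Q_p$ and $M_p$.

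We begin with a standard fact about cyclic covers, which will be used twice. The subscript $C$ denotes coinvariants.

\begin{lemma}\label{lem:cover}
If a finite cyclic group $C$ acts freely on a connected manifold $X$, then the projection $X\to X/C$ induces an exact sequence
$$0\to H_1(X)_C\to H_1(X/C)\to C\to 0.$$
\end{lemma}

\begin{proof}
Put $\Gamma=\pi_1(X/C)$ and $\Lambda=\pi_1(X)$. Then $\Gamma/[\Gamma,\Lambda]$ is a central extension of $C$ by $\Lambda/[\Gamma,\Lambda]=H_1(X)_C$. A central extension of a cyclic group is abelian, so $\Gamma/[\Gamma,\Lambda]=\Gamma/[\Gamma,\Gamma]=H_1(X/C)$.
\end{proof}

\begin{lemma}\label{lem:sphere}
If $A_p$ is cyclic, then $H_*(M_p;\bZp)\cong H_*(\bS^3;\bZp)$.
\end{lemma}

\begin{proof}
Let $t$ generate $C=A_p$, and put $V=H_1(M_p)\otimes\cy p$. By Lemma \ref{lem:cover}, the order of $H_1(M_p)_C$ is $|A|/|A_p|$, which is prime to $p$. Hence $V_C=0$, that is, $t-1$ maps $V$ onto itself. But $|C|$ is a power of $p$, so $(t-1)^{|C|}=t^{|C|}-1=0$ on $V$. Therefore $V=0$. It follows that $H_1(M_p)$ is finite of order prime to $p$, and that $H_2(M_p)\cong H^1(M_p)=0$.
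\end{proof}

\begin{lemma}\label{lem:period}
Let $Q$ be a finite group, and let $K=Q/N$ with $|N|$ prime to $p$. Suppose that $K$ acts freely, preserving orientation, on a closed oriented $3$--manifold $X$ with the $\bZp$--homology of $\bS^3$. Then $H^4(Q;\bZ)\otimes\bZp\cong\bZp/|Q|\bZp$.
\end{lemma}

\begin{proof}
Write $R=\bZp$, and lift a triangulation of $X/K$ to $X$ (see \cite{Moise} if the action is not smooth). The chains of $X$ with coefficients in $R$ form an exact sequence of $RQ$--modules
$$0\to R\to C_3\to C_2\to C_1\to C_0\to R\to 0,$$
in which $1\in R$ maps to the fundamental cycle $[X]\in C_3$. The $C_i$ are free over $RK$. They are therefore projective over $RQ$, since $RK$ is the summand of $RQ$ cut out by the idempotent $|N|^{-1}\sum_{n\in N}n$. Computing $\Ext^4_{RQ}(R,R)$ from this partial resolution gives
$$H^4(Q;\bZ)\otimes R\cong H^4(Q;R)\cong\coker\big(\Hom_{RQ}(C_3,R)\to R\big),$$
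where the map is evaluation on $[X]$. Now $[X]$ is the sum of the positively oriented $3$--simplices, which $K$ permutes freely, and an invariant cochain takes one arbitrary value on each orbit. So the image of the map is $|K|R=|Q|R$.
\end{proof}

We recall the usual description of periodicity \cite[Theorem VI.9.1]{Brown}. If $Q$ is finite and $u\in H^d(Q;\bZ)$ has order $|Q|$, where $d>0$, then cup product with $u$ is an isomorphism $\wH^n(Q;-)\cong\wH^{n+d}(Q;-)$ for all $n$. In this case $Q$ has periodic cohomology, and its period divides $d$.

\begin{proof}[Proof of Theorem B]
Let $p$ be a prime dividing $|Q_\pi|$. Then $p$ divides $|G|$, so $A_p$ is the $p$--primary part of $A_{(\pi)}$, and is cyclic (possibly zero). By Lemma \ref{lem:sphere}, the manifold $M_p$ has the $\bZp$--homology of $\bS^3$. The group $Q_p$ acts freely on it, and $Q_p$ is the quotient of $Q_\pi$ by the subgroup $A_{(\pi\setminus\{p\})}$, of order prime to $p$. Lemma \ref{lem:period} now shows that
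$$H^4(Q_\pi;\bZ)\otimes\bZp\cong\bZp/|Q_\pi|\bZp.$$
Since $H^4(Q_\pi;\bZ)$ is annihilated by $|Q_\pi|$, it is cyclic of order $|Q_\pi|$. Thus $Q_\pi$ is periodic, with period dividing four. A non-trivial group cannot have period one, because $\wH^1(Q_\pi;\bZ)=0$ and $\wH^0(Q_\pi;\bZ)=\cy{|Q_\pi|}$. (The trivial group, like the other cyclic groups, is counted as having period two.)
\end{proof}

\begin{remark}
Lemma \ref{lem:sphere} gives no control at primes other than $p$, which is why we use a separate cover for each prime. For example, the quotient of $\bS^3$ by the binary tetrahedral group has first homology $\cy 3$, while its triple cover $\bS^3/Q(8)$ has first homology $\cy 2\times\cy 2$.
\end{remark}

\section{The homologically trivial case}

It remains to verify the hypothesis of Theorem B. For this, one element of each prime order is enough.

\begin{proposition}\label{prop:cyclic}
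If a group $C$ of prime order $p$ acts freely and homologically trivially on a rational homology $3$--sphere $M$, then $H_1(M)_p$ is cyclic.
\end{proposition}

\begin{proof}
Let $f\colon M\to Y=M/C$ be the projection, a map of degree $p$, and put $A=H_1(M)$ and $B=H_1(Y)$. Since $A_C=A$, Lemma \ref{lem:cover} shows that $f_*$ embeds $A$ in $B$ with index $p$. In particular $B$ is finite, so $H_2(M)=H_2(Y)=0$ by Poincar\'e duality. The universal coefficient theorem then identifies $f^*\colon H^2(Y)\to H^2(M)$ with the map $\Ext(B,\bZ)\to\Ext(A,\bZ)$, which is onto because $f_*$ is injective.

By Poincar\'e duality again, every $a\in A$ can therefore be written as $[M]\cap f^*u$ with $u\in H^2(Y)$. Naturality of the cap product gives
$$f_*a=f_*[M]\cap u=p\,([Y]\cap u)\in pB.$$
Thus $pB$ contains the subgroup $f_*A$ of index $p$, and $|B/pB|\le p$. Hence $B_p$ is cyclic, and so is its subgroup $f_*A_p\cong A_p$.
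\end{proof}

\begin{proof}[Proof of Theorem A]
Take the extension \eqref{eq:ext} with $S=\pi$. It is central, because $G$ acts trivially on $A=H_1(M)$. For each $p\in\pi$, the group $G$ has a subgroup of order $p$, so $A_p$ is cyclic by Proposition \ref{prop:cyclic}. Hence $A_{(\pi)}$ is cyclic, and $Q_\pi$ has period two or four by Theorem B.
\end{proof}

\begin{remark}
The proof also gives geometric information. In the situation of Theorem A, for each prime $p$ dividing $|G|$, the central extension $Q_p$ of $G$ by the cyclic group $H_1(M)_p$ acts freely on a $3$--manifold with the $\bZp$--homology of $\bS^3$, namely $M_p$.
\end{remark}

\end{document}
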